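\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\def\mso{\mathfrak{so}}
\def\msp{\mathfrak{sp}}
\def\mg{\mathfrak{g}}
\def\sfD{\mathfrak{D}}
\def\Comp{\mathbb{C}}
\def\e{\epsilon}
\def\Om{\Omega}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cH{\mathcal{H}}
\def\cI{\mathcal{I}}
\def\cM{\mathcal{M}}
\def\cS{\mathcal{S}}
\def\cW{\mathcal{W}}
\def\vac{|0\rangle}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\newcommand{\eq}[1]{(\ref{#1})}
\newcommand{\scs}[1]{\section{\textsc{#1}}}
\newcommand{\scss}[1]{\subsection{\textsc{#1}}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\scshape Spin Fields and the Chiral Ring of the Singleton String}

\vspace{25pt}
{\large\scshape Abstract}
\end{center}

\noindent We determine the operator algebra generated by the singleton-valued spin fields of the $\widehat{\mso}(D-1,2)$ WZW model at level $-(D-3)/2$, for every $D\geq4$. Engquist and Sundell conjectured, for $D=7$, that such fields are local and generate a chiral ring of symmetrized multi-singleton states. We prove both properties in the ungauged WZW model. The spin fields are local bosons if $D=3$ mod $4$, and in any dimension they become local bosons of weight $0$ when dressed with one free boson. We find all their products, and the character of the algebra they generate, in closed form. Modulo the singular terms of operator products, the spin fields and their derivatives obey no relation other than commutativity. The chiral ring is therefore the Bose Fock space of the scalar singleton. The proof identifies the states created by the boost currents with functions on jets of a light cone. We also show that the Goddard--Kent--Olive conditions for the maximal compact subalgebra, which were part of the original proposal, remove too many states to leave this spectrum.

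\tableofcontents

\scs{INTRODUCTION AND SUMMARY}

\scss{General Discussion}

In anti-de Sitter spacetime a massless particle is a composite of two singletons \cite{FF}, and products of more singletons are massive. It is natural to look for a world-sheet theory in which one vertex operator creates one singleton and the operator product builds the composites.

Engquist and Sundell \cite{ES} arrived at such a theory by discretizing tensionless branes in $AdS_D$. Each parton carries the scalar singleton $\sfD=\sfD(\e_0,(0))$, where $\e_0=(D-3)/2$. Their continuum limit is an $\msp(2)$-gauged chiral sigma model, critical in $D=7$, which they related to the $\widehat{\mso}(6,2)_{-2}$ WZW model. They then gauged the maximal compact subalgebra, which gives the singleton spin field weight $0$. They conjectured (\cite{ES}, Section 3.8.1) that this field is local and that its normal-ordered products generate the ring
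\be
{\rm Sym}(\sfD)\ =\ \bigoplus_{P\geq0}\,[\sfD^{\otimes P}]_{\rm symm}\ ,\label{conj}
\ee
where we have included the identity as $P=0$. This conjecture is what connects the continuum theory to the partons.

The vacuum sector of the proposal is now understood. The same gauged system arises as the chiral algebra of four-dimensional superconformal QCD \cite{Beem,Arakawa}. Arakawa, Dai and Song \cite{ADS} have identified its BRST cohomology with a simple current algebra for all the gauge algebras $\msp(2n)$.

Less is known about the spin fields. Engquist, Sundell and Tamassia \cite{EST} found the appropriate level $-\e_0$ in general $D$, together with its null vector. They located $P$-fold products of singletons in the sector with $P$ units of spectral flow, and computed fusion rules in $D=4$ using symplectic bosons. The spectrum of the gauged model was left open \cite{EST2}. A similar structure appears in the proposal of Gaberdiel and Gopakumar \cite{GG} for free ${\cal N}=4$ Yang--Mills theory, where a postulated restriction to ``wedge modes'' of free fields gives cyclic products of singletons. To our knowledge the ring \eq{conj} has not been derived from the operator product in any dimension.

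Here we derive it for all $D\geq4$ and all $P$, using only the current algebra.

\scss{Spin Fields and Multipletons}\label{sec:results}

Let $d=D-1\geq3$ and $\mg=\mso(d,2)$, complexified. We realize the singleton as the polynomials on a light cone,
\be
\sfD\ =\ \Comp[p_1,\dots,p_d]/(p\cdot p)\ ,\label{singleton}
\ee
with the energy-raising boost $L^+_r$ acting as multiplication by $p_r$. To each $f\in\sfD$ we shall attach a spin field $X(f,z)$ of weight $-\nu/2$. There are two versions, which we treat together:
\begin{itemize}
\item[\emph{i)}] \emph{bare} fields, with $\nu=\e_0$, for $D=3$ mod $4$;
\item[\emph{ii)}] \emph{dressed} fields, with $\nu=0$, for any $D\geq4$.
\end{itemize}
In both cases $\nu$ is an even integer. The dressing is an exponential of one free boson. It is the same for all $f$, so it preserves $\mg$.

Let $\cB=\bigoplus_P\cB_P$ be the vertex algebra generated by the spin fields, graded by their number. It is not commutative. Let $\cI\subset\cB$ be the ideal generated by the singular terms of all operator products, so that $\cB/\cI$ is the largest commutative quotient of $\cB$. We define the \emph{chiral ring} to be $\cB/\cI$ modulo the ideal generated by derivatives, with the normal-ordered product as multiplication. For dressed fields this is just the weight-$0$ part of $\cB/\cI$.

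Our results are the following, the first being the main one.
\begin{itemize}
\item[\emph{1.}] \emph{The spin fields are mutually local bosons, and there is a $\mg$-covariant isomorphism of differential algebras}
\be
\cB/\cI\ \simeq\ {\rm Sym}\big(\sfD\oplus\partial\sfD\oplus\partial^2\sfD\oplus\cdots\big)\ .\label{main}
\ee
\emph{In particular the chiral ring is \eq{conj}. The symmetrized normal-ordered products of $P$ spin fields span a copy of $[\sfD^{\otimes P}]_{\rm symm}$ inside $\cB_P$.}

\item[\emph{2.}] \emph{Let $E_0$ be the AdS energy and $g\in SO(d)$. Then}
\be
{\rm Tr}_{\cB_P}\,q^{L_0}t^{E_0}g\ =\ \frac{q^{-\nu P^2/2}\,t^{P\e_0}}{\prod_{j=1}^P(1-q^j)}\ \prod_{j=0}^{P-1}\frac{1-t^2q^{1-P-j}}{\det(1-tq^{-j}g)}\ ,\label{char}
\ee
\emph{with the determinant taken in the vector representation.}

\item[\emph{3.}] \emph{The non-negative current modes acting on the $P$-twisted ground state generate a space $W_P\subset\cB_P$ isomorphic to $\sfD^{\otimes P}$ as a $\mg$-module. The states whose total mode number is divisible by $P$ form the cyclically invariant part.}

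\item[\emph{4.}] \emph{In the undressed $P$-twisted sector, the only $\mso(d)$ scalar that has coset weight $0$ and obeys the GKO conditions for $\widehat{\mso}(d)\oplus\widehat{\mso}(2)$ is the ground state. Hence the weight-$0$ GKO primaries of these sectors do not reproduce \eq{conj}.}
\end{itemize}

Thus the conjectured ring exists, and not only in $D=7$, but it belongs to the WZW model before the compact gauging. The tensor-product statement in result 3 was put forward in \cite{EST}, and its cyclic part is the analog of a statement in \cite{GG}. Our contribution there is a proof for all $D$ and $P$.

The methods have antecedents in the theory of integrable modules. Describing a space of states through its correlation functions goes back to Feigin and Stoyanovsky \cite{FS}. The filtration in Section \ref{sec:multi} is the fusion product of Feigin and Loktev \cite{FL}. For compact groups, vertex operators have been related to arc spaces and to free modules over symmetric polynomials in \cite{FM,DF}. The step specific to our problem is the interpolation map \eq{psi}. It shows that \emph{every} Bose-symmetric polynomial is a correlator of spin fields.

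Conventions are collected in Appendix \ref{app}.

\scs{FROM BOOST CURRENTS TO MULTIPLETONS}

In this section we find all relations among the states created by the current $L^+_r(x)$, and use them to prove result 3.

\scss{The Twisted Sectors}

Let $V$ be the irreducible vacuum module of $\widehat\mg$ at level $-\e_0$. Its generators are the energy $E_n$, the rotations $J_{rs,n}$ and the boosts $L^\pm_{r,n}$. We denote the Virasoro level of a state in $V$ by $h$ and its energy by $N$, so that $|N|\leq h$.

The vector $\chi=L^+_{s,-1}L^+_{s,-1}\vac$ is null \cite{EST}. Indeed, \eq{alg} gives
\be
L^-_{r,1}\,\chi\ =\ 2(2\e_0+2-d)\,L^+_{r,-1}\vac\ =\ 0\ ,
\ee
and the other positive modes annihilate $\chi$ because $|N|\leq h$. Hence
\be
L^+(x)\cdot L^+(x)\ =\ 0\ .\label{null}
\ee

Put $\kappa=\e_0-\nu$. In the dressed case we add a boson with $[a_m,a_n]=\kappa m\delta_{m+n,0}$ and vacuum Fock space $F$. In the bare case $\kappa=0$, and we set $a_n=0$ and $F=\Comp$.

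For $P\geq0$ the twisted sector $\cH_P$ is a copy of $V\otimes F$. We write its vectors as $[v]_P$, and let the modes act by spectral flow:
\be
\begin{aligned}
L^\pm_{r,n}[v]_P&=[L^\pm_{r,n\mp P}\,v]_P\ ,&\qquad E_n[v]_P&=[(E_n+P\e_0\delta_{n,0})v]_P\ ,\\
J_{rs,n}[v]_P&=[J_{rs,n}v]_P\ ,& a_n[v]_P&=[(a_n+P\kappa\delta_{n,0})v]_P\ .
\end{aligned}\label{flow}
\ee
The ground state is $\Om_P=[\vac]_P$. If $v$ has level $h$ and energy $N$, the usual flow formula for the stress tensor gives $[v]_P$ the quantum numbers
\be
E_0\ =\ N+P\e_0\ ,\qquad L_0\ =\ h-PN-\tfrac12\nu P^2\ .\label{weights}
\ee
We shall also need the combination
\be
c_n=a_n-E_n\ ,\qquad [c_m,c_n]=-\nu m\delta_{m+n,0}\ ,\qquad [c_n,L^\pm_r(x)]=\mp x^nL^\pm_r(x)\ .\label{c}
\ee
Its zero-mode has the integer eigenvalues $-N-\nu P$.

\scss{Jets of the Light Cone}

Let $\ell(x)=\sum_{m\geq0}\ell_mx^m$, where the $\ell_m$ are commuting $d$-vectors, and expand $\ell(x)\cdot\ell(x)=\sum_nQ_nx^n$. Define
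\be
R_P=\frac{\Comp[\ell_0,\dots,\ell_{P-1}]}{(Q_0,\dots,Q_{P-1})}\ ,\qquad R=\frac{\Comp[\ell_0,\ell_1,\dots]}{(Q_0,Q_1,\dots)}\ .
\ee
Thus $R_1=\sfD$. We assign to $\ell_m$ \emph{degree} $1$ and \emph{depth} $m$. The next statement is an elementary case of the results of \cite{Mustata}.

\medskip\noindent
\textbf{(A)} \emph{The polynomials $Q_0,\dots,Q_{P-1}$ form a regular sequence. The rings $R_P$ and $R$ are integral domains, and $R_P\to R$ is injective.}

\medskip
To show this, let $Y_P={\rm Spec}\,R_P$, with $Y_0$ a point, and let $Y_P^\circ$ be the open part where $\ell_0\neq0$. The cone $Y_1$ is irreducible since $d\geq3$. For $n\geq1$ we have $Q_n=2\ell_0\cdot\ell_n+\cdots$, where the omitted terms contain only $\ell_1,\dots,\ell_{n-1}$. So $Y^\circ_P$ is an iterated affine bundle over $Y_1^\circ$. It is smooth and irreducible, of dimension $P(d-1)$.

The locus $\ell_0=0$ is a point for $P=1$, and is $Y_{P-2}\times\Comp^d$ for $P\geq2$. By induction the latter has dimension
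\be
(P-2)(d-1)+d\ =\ P(d-1)-(d-2)\ <\ P(d-1)\ .
\ee
Every component of $Y_P$ has dimension at least $P(d-1)$, since there are only $P$ equations. Hence $Y_P$ is irreducible of this dimension, and is a complete intersection. A generically reduced complete intersection is reduced, so $R_P$ is a domain. Finally, $Y^\circ_{P+1}\to Y_P^\circ$ is onto. So $R_P\to R_{P+1}$ is injective, and $R$ is the union of the $R_P$.~$\Box$

\medskip
It follows that
\be
{\rm Tr}_{R_P}\,q^{\rm depth}\,t^{\rm degree}\,g\ =\ \prod_{m=0}^{P-1}\frac{1-t^2q^m}{\det(1-tq^mg)}\ .\label{charR}
\ee
Setting $q=1$, we see that \emph{$R_P$ and $\sfD^{\otimes P}$ have the same dimension in each degree}.

\scss{Absence of Further Null States}

We now identify $\ell_{r,m}$ with the operator $L^+_{r,-m-1}$ on $V$. These operators commute, and by \eq{null} they act on the vacuum through the ring $R$. The modes $L^+_{r,n}$ with $n\geq0$ annihilate $R\vac$. Let
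\be
\cM\ =\ \Comp[c_{-1},c_{-2},\dots]\otimes R\ ,
\ee
where $c_{-n}$ has degree $0$ and depth $n$.

\medskip\noindent
\textbf{(B)} \emph{The map $\cM\to V\otimes F$ given by $G\otimes f\mapsto G(c)f(\ell)\vac$ is injective.}

\medskip
We first treat $R$. (Jet schemes are used for a related purpose at admissible levels in \cite{LM}.) Let $K\subset R_P$ be the ideal of elements that annihilate $\vac$. The modes $J_{rs,n}$ with $n\geq0$ act on $R_P\vac$ by the derivations
\be
\delta\ell(x)\ =\ A(x)\ell(x)\quad{\rm mod}\ x^P\ ,\qquad A(x)\in\mso(d)[x]\ ,\label{der}
\ee
so these derivations preserve $K$.

They span the tangent space at every point $\ell\in Y^\circ_P$. Indeed, a tangent vector is an $\eta(x)$ with $\eta\cdot\ell=0$ mod $x^P$. Since $\ell_0\neq0$, there is a $\beta(x)$ with $\beta\cdot\ell=1$ mod $x^P$. Then $A=\eta\beta^T-\beta\eta^T$ gives $\delta\ell=\eta$.

Suppose that $K\neq0$. If $K$ had a common zero in $Y_P^\circ$, its elements would vanish there to all orders, which is impossible for non-zero elements of the domain $R_P$. So its zeros lie in the locus $\ell_0=0$. By the Nullstellensatz, $K$ contains a power of $n\cdot\ell_0$ for every vector $n$. But for $n\cdot n=0$ and $\bar n\cdot n=1$, the relations \eq{alg} give
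\be
(\bar n\cdot L^-_1)\,(n\cdot L^+_{-1})^s\vac\ =\ 2s(s-1+\e_0)\,(n\cdot L^+_{-1})^{s-1}\vac\ .
\ee
Since $\e_0>0$, none of these powers annihilates $\vac$. Hence $K=0$ for all $P$.

Next suppose that the kernel in $\cM$ is non-zero. Choose a non-zero element $v$ of it with the least order $j$ as a polynomial in the $c$'s. We have just shown that $j\geq1$. Let $v_j$ be its part of order $j$, and let $c_{-k}$ be the deepest mode occurring in $v_j$. Apply $L^+_{r,k-1}$ and move it to the right, using $[L^+_{r,m},c_{-n}]=L^+_{r,m-n}$. The result is an element of the kernel of order at most $j-1$, and its part of order $j-1$ is
\be
\ell_{r,0}\,\frac{\partial v_j}{\partial c_{-k}}\ .
\ee
This is non-zero because $R$ is a domain, which contradicts the choice of $j$.~$\Box$

\medskip
From now on we regard $\cM$ as a subspace of $\cH_P$. There $\ell_m$ stands for the mode $L^+_{P-1-m}$. By \eq{weights}, an element of degree $s$ and depth $n$ has
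\be
E_0\ =\ P\e_0+s\ ,\qquad L_0\ =\ n-(P-1)s-\tfrac12\nu P^2\ .\label{dict}
\ee

\scss{Multipletons}\label{sec:multi}

Let $\mg[x]$ denote the algebra of non-negative modes, and put $W_P={\cal U}(\mg[x])\Om_P$. For $P\geq1$ the ground state obeys
\be
L^-_{r,n}\Om_P\ =\ J_{rs,n}\Om_P\ =\ (E_n-P\e_0\delta_{n,0})\Om_P\ =\ 0\qquad(n\geq0)\ ,\label{ground}
\ee
and $L^+_{r,n}\Om_P=0$ for $n\geq P$. By (A) and (B), therefore, $W_P=R_P$. In particular $W_1$ is the singleton \eq{singleton}.

To prove result 3, choose distinct numbers $z_1,\dots,z_P$. Let the $n$'th mode of $Z\in\mg$ act on $\sfD^{\otimes P}$ as $\sum_iz_i^nZ^{(i)}$. The individual boosts $p^{(i)}$ are linear combinations of $L^+_0,\dots,L^+_{P-1}$, so the product of the ground states is a cyclic vector. Filter $\sfD^{\otimes P}$ by the total mode number needed to reach a state from this vector \cite{FL}.

In the associated graded $\mg[x]$-module the cyclic vector obeys \eq{ground}. This module and $W_P$ are thus both quotients of the module induced from \eq{ground}, which is the polynomial ring in the $L^+_{r,n}$ with $n\geq0$. We show that the two kernels agree.

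The modes $L^+_n$ with $n\geq P$ are combinations of lower modes, so they vanish in the graded module. To find the quadratic relations, put
\be
\pi(x)=\prod_{i=1}^P(x-z_i)\ ,\qquad b(x)=\sum_{m=0}^{P-1}b_mx^m=\sum_{i=1}^Pp^{(i)}\prod_{j\neq i}(x-z_j)\ .\label{lagrange}
\ee
Expanding $b(x)=\pi(x)\sum_{n\geq0}L_n^+x^{-n-1}$ shows that $b_m=L^+_{P-1-m}+{}$lower modes. Moreover
\be
b(x)\cdot b(x)\ =\ 0\quad{\rm mod}\ \pi(x)\ ,\label{modpi}
\ee
because the diagonal terms vanish by \eq{singleton} and each cross term is divisible by $\pi$. For $n<P$, the coefficient of $x^n$ in the remainder is $Q_n(b)$ plus multiples of the $Q_j(b)$ with $j\geq P$. Since $Q_j(b)$ has mode number at most $2P-2-j$, the leading part of this relation is $Q_n(\ell)=0$.

The graded module is therefore a quotient of $R_P$. By \eq{charR} the dimensions agree in each degree, so it equals $W_P$. The filtration consists of $\mg$-submodules. It splits, since $\sfD^{\otimes P}$ is unitary with finite-dimensional energy levels. Hence $W_P\simeq\sfD^{\otimes P}$ as a $\mg$-module.

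Finally take $z_j=\zeta^j$ with $\zeta$ a primitive $P$'th root of unity. The cyclic shift $Z^{(j)}\mapsto Z^{(j-1)}$ fixes the cyclic vector and multiplies the $n$'th modes by $\zeta^n$. So it acts as $\zeta^n$ at total mode number $n$, which gives the second part of result 3.~$\Box$

\medskip
The inclusion $W_P\subset\cB_P$ is shown in Section \ref{sec:ope}.

\scs{THE SPIN FIELDS}

In this section we construct the spin fields, prove that they are local, and compute their products. The construction is the standard one for simple currents obtained by spectral flow \cite{Li}. We give the details because we need the explicit formulae.

\scss{Locality}

Let $\cA=\bigoplus_{P\geq0}\cH_P$, with vacuum $\vac=\Om_0$, and define the shift $\sigma[v]_P=[v]_{P+1}$. Put
\be
u(z)\ =\ \exp\Big(\sum_{n>0}\frac{c_{-n}}{n}z^n\Big)\ =\ \sum_{n\geq0}u_nz^n\ ,
\ee
and define $X(z)=X_+(z)X_-(z)$ by
\be
X_+(z)\ =\ \sigma\,u(z)\ ,\qquad X_-(z)\ =\ \exp\Big(-\sum_{n>0}\frac{c_n}{n}z^{-n}\Big)(-z)^{c_0}\ .
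\ee
On any given state, $X(z)$ produces a Laurent series in $z$. From \eq{flow} we have $L^\pm(x)\sigma=x^{\mp1}\sigma L^\pm(x)$ and $c_0\sigma=\sigma(c_0-\nu)$. Together with \eq{c}, this gives
\be
\begin{aligned}
L^\pm(x)X_+(z)&\ =\ (x-z)^{\mp1}\,X_+(z)L^\pm(x)\ ,\\
X_-(z)L^\pm(x)&\ =\ (x-z)^{\mp1}\,L^\pm(x)X_-(z)\ ,\\
X_-(z)X_+(w)&\ =\ (z-w)^{-\nu}\,X_+(w)X_-(z)\ .
\end{aligned}\label{exchange}
\ee
Each factor is expanded in the region where the argument of the leftmost operator on the left-hand side is the larger one.

These relations show that $X(z)$ is local with respect to $L^\pm(x)$, and also with respect to itself, since $\nu$ is even. It commutes with $J_{rs}(x)$, and
\be
[E_n,X(z)]=\e_0z^nX(z)\ ,\qquad[a_n,X(z)]=\kappa z^nX(z)\ ,
\ee
so it is local with respect to all the currents.

Let $\partial_0$ be the translation operator of $V\otimes F$, and define
\be
\partial[v]_P\ =\ [(\partial_0+Pc_{-1})v]_P\ .
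\ee
Then \eq{flow} and \eq{c} give $[\partial,Z_n]=-nZ_{n-1}$ for every current $Z$, and $[\partial,\sigma]=c_{-1}\sigma$. It follows that $[\partial,X_\pm(z)]=X_\pm'(z)$.

We also have $X(z)\Om_P=z^{-\nu P}u(z)\Om_{P+1}$. So $X(z)$ is regular on the vacuum, and its modes together with those of the currents generate $\cA$. By the existence theorem recalled in Appendix \ref{app}, \emph{$\cA$ is a vertex algebra in which $X(z)$ is the field of $\Om_1$}.

We define $X(f,z)$ to be the field of the state $f\in\sfD=W_1$. These fields belong to one vertex algebra, so they are mutually local.~$\Box$

\medskip
Without the dressing the exponent in the last line of \eq{exchange} is $-\e_0$, which is even exactly when $D=3$ mod $4$. This is also the condition found in \cite{ES} for the global anomaly of a single parton to cancel.

\scss{Operator Products}\label{sec:ope}

By \eq{weights}, the states of $W_1$ have the lowest weight in $\cH_1$, namely $-\nu/2$. They are thus annihilated by all positive modes, and
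\be
[Z_n,X(f,z)]\ =\ z^nX(Zf,z)\ ,\qquad Z\in\mg\ .\label{primary}
\ee
We claim that
\be
X(f,z)\ =\ X_+(z)\,f\big(L^+(z)\big)\,X_-(z)\ .\label{Xf}
\ee
The right-hand side is well defined because the boosts commute and obey \eq{null}. Suppose \eq{Xf} holds for $f$. By \eq{exchange}, the two orderings of $L_r^+(x)$ and $X(f,z)$ are the two expansions of
\be
(x-z)^{-1}\,X_+(z)L_r^+(x)f\big(L^+(z)\big)X_-(z)\ .
\ee
The residue in $x$ of their difference is $[L^+_{r,0},X(f,z)]=X(p_rf,z)$. This gives \eq{Xf} for $p_rf$, and the claim follows by induction.

Now let $f_i\in\sfD$ be homogeneous of degree $s_i$. In the product of the $X(f_i,z_i)$, move every $X_+$ to the left and every $X_-$ to the right. By \eq{exchange}, a pair $i<j$ contributes $(z_i-z_j)^{-\nu-s_i}(z_j-z_i)^{-s_j}$. Hence
\be
X(f_1,z_1)\cdots X(f_P,z_P)\vac\ =\ \Delta^{-\nu}\,U\,\prod_{i=1}^P\frac{f_i\big(\ell(z_i)\big)}{\pi'(z_i)^{s_i}}\ \Om_P\ ,\label{product}
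\ee
expanded for $|z_1|>\dots>|z_P|$, where
\be
\Delta=\prod_{i<j}(z_i-z_j)\ ,\qquad U=\prod_{i=1}^Pu(z_i)\ ,\qquad\pi'(z_i)=\prod_{j\neq i}(z_i-z_j)\ .
\ee

The space $\cB_P$ is spanned by the coefficients of the series \eq{product}. It is therefore a subspace of $\cM$, graded by degree and depth. It contains $\Om_P$, and by \eq{primary} it is stable under $\mg[x]$. So it contains $W_P$.

\scss{Remark on the Massless Poles}

For $P=2$ and $\nu=0$, eq.~\eq{product} gives
\be
X(f,z)\Om_1\ =\ z^{-s}f(L^+_1)\Om_2+{\cal O}(z^{1-s})\ .
\ee
The leading coefficient is non-zero by (B). It is the lowest-weight state of the massless field $\sfD(2\e_0+s,(s))$. So fields of weight $0$ have poles of arbitrarily high order, and a quotient is needed to obtain a ring.

For $s=1$ the two normal-ordered products create the states
\be
:\!X(p_r)X(1)\!:\ \ \leftrightarrow\ (L^+_{r,0}+c_{-1}L^+_{r,1})\Om_2\ ,\qquad
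:\!X(1)X(p_r)\!:\ \ \leftrightarrow\ -c_{-1}L^+_{r,1}\Om_2\ .
\ee
Their difference is $\partial(L^+_{r,1}\Om_2)$, which lies in $\cI$. Their sum $L^+_{r,0}\Om_2$ is the first excited state of $[\sfD^{\otimes2}]_{\rm symm}$. It remains to show that no symmetrized product ever lies in $\cI$.

\scs{THE CHIRAL RING}

In this section we describe all matrix elements of \eq{product}, and deduce results 2 and 1. We then turn to the two gaugings considered in \cite{ES}.

\scss{Colliding Partons}

We now treat the $z_i$ as variables. Let $\Lambda$ be the ring of symmetric polynomials in $z_1,\dots,z_P$, so that $\pi(x)\in\Lambda[x]$. Let $b(x)=\sum_{m<P}b_mx^m$, where the $b_m$ are now independent $d$-vectors. Guided by \eq{modpi}, define
\be
\cW\ =\ \Lambda[b_0,\dots,b_{P-1}]\big/\big(\mbox{coefficients of $b(x)\cdot b(x)$ mod $\pi(x)$}\big)\ .
\ee
Let $\cW_s$ be the part of degree $s$ in $b$. It is a finitely generated graded $\Lambda$-module if we give $z_i$ grade $1$ and $b_m$ grade $-m$.

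At $z=0$ the ring $\cW$ specializes to $R_P$. At distinct points $z_i$ we may use the values $b(z_i)$ as generators. The relations then become $b(z_i)\cdot b(z_i)=0$, so $\cW$ specializes to $\sfD^{\otimes P}$.

Fix monomials $w_\alpha(\ell)$ that form a basis of the degree-$s$ part of $R_P$.

\medskip\noindent
\textbf{(C)} \emph{The $w_\alpha(b)$ form a basis of $\cW_s$ over $\Lambda$.}

\medskip
They generate $\cW_s$ by the graded Nakayama lemma. So at distinct points they span the degree-$s$ part of $\sfD^{\otimes P}$. By \eq{charR} their number equals its dimension, so they are independent there. The coefficients of any $\Lambda$-linear relation therefore vanish whenever the $z_i$ are distinct, and hence identically.~$\Box$

\scss{The Space of Correlators}

Reduce $\ell(x)$ modulo $\pi(x)$ term by term. The coefficient of $x^m$ in the remainder is
\be
\varphi(b_m)\ =\ \ell_m+\sum_{n\geq P}r_{n,m}\,\ell_n\ ,
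\ee
where $r_{n,m}\in\Lambda$ has grade $n-m$. Reduction modulo $\pi$ respects products, and $\ell(x)\cdot\ell(x)=0$. So $\varphi$ extends to a $\Lambda$-algebra homomorphism from $\cW$ to the symmetric power series with coefficients in $R$. We extend all $\Lambda$-linear maps to be linear over $\Comp[z_1,\dots,z_P]$. Then $\varphi(b(z_i))=\ell(z_i)$.

Let $\xi$ belong to the graded dual of $\cM$, that is, let $\xi$ be a linear form supported on finitely many degrees and depths. By (B), each such form is the restriction of a linear form on $\cH_P$. Define
\be
\theta_\xi:\ \cW\to\Lambda\ ,\qquad\theta_\xi(w)\ =\ \xi\big(U\varphi(w)\big)\ .
\ee
This map is $\Lambda$-linear. If $\xi$ is supported at depth $n$, then $\theta_\xi$ raises the grade by $n$, so its values are indeed polynomials. Eq.~\eq{product} becomes
\be
\xi\big(X(f_1,z_1)\cdots X(f_P,z_P)\vac\big)\ =\ \frac{\theta_\xi\big(\prod_if_i(b(z_i))\big)}{\Delta^{\nu}\prod_i\pi'(z_i)^{s_i}}\ .\label{corr}
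\ee

\medskip\noindent
\textbf{(D)} \emph{The map $\xi\mapsto\theta_\xi$ identifies the graded dual of $\cB_P$ with $\bigoplus_s{\rm Hom}_\Lambda(\cW_s,\Lambda)$.}

\medskip
We first find the kernel. If $\theta_\xi=0$, then $\xi$ annihilates $\cB_P$ by \eq{corr}. Conversely, if $\xi$ annihilates $\cB_P$, all the numerators in \eq{corr} vanish. At distinct points the products $\prod_if_i(b(z_i))$ span the specialization of $\cW$. So every value of $\theta_\xi$ vanishes at distinct points, and $\theta_\xi=0$.

For surjectivity, fix $s$. Since $u_n=c_{-n}/n+{}$terms in $c_{-1},\dots,c_{-n+1}$, the monomials $u_\lambda=u_{\lambda_1}u_{\lambda_2}\cdots$ labelled by partitions form a basis of $\Comp[c_{-1},c_{-2},\dots]$. Moreover
\be
U\ =\ \sum_\lambda u_\lambda\,m_\lambda(z)\ ,
\ee
where $\lambda$ has at most $P$ parts and the monomial symmetric polynomials $m_\lambda$ form a basis of $\Lambda$.

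Choose a graded complement to the span of the $w_\alpha(\ell)$ in $R$. Given arbitrary $\eta_\alpha\in\Lambda$, let $\eta:R\to\Lambda$ be the linear map that sends $w_\alpha(\ell)$ to $\eta_\alpha$ and vanishes on the complement. Let $\xi(u_\lambda\otimes f)$ be the coefficient of $m_\lambda$ in $\eta(f)$, and zero if $\lambda$ has more than $P$ parts. Then $\xi(Uf)=\eta(f)$ for $f\in R$, so
\be
\theta_\xi\big(w_\alpha(b)\big)\ =\ \sum_\beta K_{\alpha\beta}\,\eta_\beta\ ,
\ee
where $K_{\alpha\beta}$ is the coefficient of $w_\beta(\ell)$ in $\varphi(w_\alpha(b))$.

The entry $K_{\alpha\beta}\in\Lambda$ is homogeneous of grade ${\rm depth}(w_\beta)-{\rm depth}(w_\alpha)$, and it reduces to $\delta_{\alpha\beta}$ at $z=0$. So the finite matrix $(K_{\alpha\beta})$ is unitriangular, and hence invertible over $\Lambda$. The values of $\theta_\xi$ on the basis (C) can therefore be chosen freely.~$\Box$

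\medskip
The identification (D) is $SO(d)$-covariant. By (C), the character of $\cB_P$ in depth, degree and $g$ is thus \eq{charR} times the Hilbert series $\prod_{j=1}^P(1-q^j)^{-1}$ of $\Lambda$. Converting to energy and weight by \eq{dict}, and putting $j=P-1-m$ in \eq{charR}, gives \eq{char}. This proves result 2.

\scss{Symmetrized Singletons}

Let $\cS$ be the right-hand side of \eq{main}, and let $\cS_P$ be its part with $P$ factors. It is a commutative vertex algebra, in which the field of $f\in\sfD$ is multiplication by $\hat f(z)=e^{z\partial}f$.

\medskip\noindent
\textbf{(E)} \emph{There is a linear map $\rho:\cB\to\cS$ such that, for all $P\geq0$ and $f_i\in\sfD$,}
\be
\rho\big(X(f_1,z_1)\cdots X(f_P,z_P)\vac\big)\ =\ \hat f_1(z_1)\cdots\hat f_P(z_P)\ .\label{rho}
\ee

We must show that every linear relation among the coefficients on the left also holds on the right. Let $\tau$ be a linear form on $\cS_P$, supported on one total degree $s$ in $p$ and one total number of derivatives. Such forms separate the elements of $\cS_P$. Define
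\be
G:\ \sfD^{\otimes P}\to\Comp[z_1,\dots,z_P]\ ,\qquad G(f_1\otimes\dots\otimes f_P)\ =\ \tau\big(\hat f_1(z_1)\cdots\hat f_P(z_P)\big)\ .
\ee
It suffices to find a $\xi$ whose correlator \eq{corr} equals $G$ for all $f_i$.

The interpolation formula \eq{lagrange} is polynomial in the $z_i$. By \eq{modpi}, it defines a homomorphism of $\Lambda$-algebras
\be
\psi:\ \cW\to\Comp[z_1,\dots,z_P]\otimes\sfD^{\otimes P}\ ,\qquad\psi\big(b(x)\big)\ =\ \sum_{i=1}^Pp^{(i)}\prod_{j\neq i}(x-z_j)\ .\label{psi}
\ee
Its values are invariant under simultaneous permutations of the points and the tensor factors. The map $G$ intertwines these two actions, because $\cS$ is commutative. Also $\Delta^\nu$ is a symmetric polynomial, because $\nu$ is even and non-negative. Hence
\be
\theta\ =\ \Delta^\nu\,G\circ\psi
\ee
is a $\Lambda$-linear map from $\cW_s$ to $\Lambda$. By (D), $\theta=\theta_\xi$ for some $\xi$.

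Now $\psi(b(z_i))=\pi'(z_i)\,p^{(i)}$, so
\be
\theta\Big(\prod_if_i\big(b(z_i)\big)\Big)\ =\ \Delta^\nu\prod_i\pi'(z_i)^{s_i}\ G(f_1\otimes\dots\otimes f_P)\ .
\ee
The prefactor cancels the denominator of \eq{corr} exactly, and the correlator of $\xi$ is $G$.~$\Box$

\medskip
We can now prove result 1. By \eq{rho}, we have $\rho\,X(f,z)=\hat f(z)\,\rho$ and $\rho\vac=1$. Since the $X(f,z)$ generate $\cB$, the map $\rho$ is a homomorphism of vertex algebras. It commutes with $\mg$ by \eq{primary}. Its target is commutative, so it annihilates $\cI$.

On the other hand, $\cB/\cI$ is a commutative differential algebra generated by the image of $\sfD$. Since $\cS$ is the free algebra of this kind, there is a surjection $\cS\to\cB/\cI$. Composing it with $\rho$ gives the identity on the generators, and hence on $\cS$. So both maps are isomorphisms, which is \eq{main}. Dividing by derivatives leaves ${\rm Sym}(\sfD)$.

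Finally, the nested normal-ordered product of $X(f_1),\dots,X(f_P)$ creates the constant term of \eq{product}. By \eq{rho}, $\rho$ maps this state to $f_1\cdots f_P$. Averaging over the orderings thus gives a $\mg$-covariant map $[\sfD^{\otimes P}]_{\rm symm}\to\cB_P$ with left inverse $\rho$, so this map is injective.~$\Box$

\scss{Remarks on the Compact Gauging}

To prove result 4, consider the flow \eq{flow} of $V$ alone, in any $D\geq4$. The Sugawara weight of $[v]_P$ is $h-PN-\frac12\e_0P^2$. Suppose that $[v]_P$ is an $\mso(d)$ scalar annihilated by $J_{rs,n}$ and $E_n$ for $n>0$. Its $\widehat{\mso}(d)$ weight then vanishes, and its $\widehat{\mso}(2)$ weight is $-(N+P\e_0)^2/2\e_0$. The coset weight is the difference,
\be
h_{\rm gko}\ =\ h+\frac{N^2}{2\e_0}\ .
\ee
This vanishes only for $h=N=0$, that is, for the ground state.

For $P\geq2$, however, $[\sfD^{\otimes P}]_{\rm symm}$ contains the infinitely many scalars $(\sum_{i<j}p^{(i)}\cdot p^{(j)})^n$, with energies $P\e_0+2n$. Reassigning the sectors does not help. All sectors together contain at most one weight-$0$ scalar primary of each energy, whereas \eq{conj} has at least two scalars of energy $6\e_0$, namely those with $(P,n)=(6,0)$ and $(2,D-3)$.~$\Box$

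\medskip
This argument concerns the GKO conditions in the flowed vacuum sectors. We make no claim about BRST versions of the compact gauging, which need not be equivalent to them \cite{EST2}.

\scss{Remarks on the Gauged Sigma Models}

Consider $2n(D+1)$ symplectic bosons with $\msp(2n)$ gauged, in the critical dimension $D=4n+3$. It is proved in \cite{ADS} that the relative BRST cohomology of the vacuum sector lies in ghost number zero and is the simple current algebra of $\mso(4n+4)$ at level $-2n$. Since $\e_0=2n$, this is our $V$.

The current $E(x)$ commutes with the gauge currents and the ghosts. Spectral flow along it therefore leaves the BRST operator unchanged, and the cohomology of the $P$-fold flowed complex is the bare sector $\cH_P$. Results 1--3 thus hold in these sigma models with no auxiliary boson. The case $n=1$ is the seven-dimensional singleton string of \cite{ES}.

\scs{Conclusions}

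The symmetrized multi-singleton spectrum, obtained in \cite{ES} by imposing Bose symmetry on discrete partons, is reproduced by the operator product of the continuum theory. In every $D\geq4$ the dressed spin fields are local and have weight $0$, and their chiral ring is the full Fock space of the singleton. The only relation involved is $L^+\cdot L^+=0$. Near $P$ spin fields it is needed only modulo $\prod_i(x-z_i)$, where it says that each parton is on shell and leaves the partons otherwise independent.

We have defined the ring algebraically, as a quotient of the operator algebra. It remains open whether a $\mg$-invariant world-sheet gauge symmetry implements this quotient through its BRST cohomology. We have also not treated products that mix singletons with anti-singletons, which would be needed to connect the closed string to the Vasiliev equations.

\appendix

\scs{Conventions}\label{app}

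Indices $r,s,t$ run from $1$ to $d$, and currents are expanded as $Z(x)=\sum_nZ_nx^{-n-1}$. At level $-\e_0$ the commutators used above are
\be
\begin{aligned}
{}[L^-_{r,m},L^+_{s,n}]&\ =\ 2\delta_{rs}E_{m+n}+2J_{rs,m+n}+2\e_0m\,\delta_{rs}\delta_{m+n,0}\ ,\\
[J_{rs,m},L^\pm_{t,n}]&\ =\ \delta_{rt}L^\pm_{s,m+n}-\delta_{st}L^\pm_{r,m+n}\ ,\\
[E_m,L^\pm_{r,n}]&\ =\ \pm L^\pm_{r,m+n}\ ,\qquad[E_m,E_n]\ =\ -\e_0m\,\delta_{m+n,0}\ ,
\end{aligned}\label{alg}
\ee
together with $[L^+,L^+]=[L^-,L^-]=[E,J]=0$. Here $\e_0=(d-2)/2$, and the $J_{rs}=-J_{sr}$ generate $\widehat{\mso}(d)$ at the non-critical level $-\e_0$.

We use three standard facts about vertex algebras \cite{Kac}.
\begin{itemize}
\item[\emph{i)}] \emph{Existence theorem.} Let a vector space carry a vector $\vac$, an operator $\partial$ annihilating it, and a family of mutually local fields $\phi(z)$. Suppose that $[\partial,\phi(z)]=\phi'(z)$, that $\phi(z)\vac$ is regular at $z=0$, and that the modes generate the space from $\vac$. Then the space is a vertex algebra in which $\phi(z)$ is the field of the state $\phi(0)\vac$.
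\item[\emph{ii)}] The subalgebra generated by a set of fields is spanned by products of their modes acting on $\vac$.
\item[\emph{iii)}] A vertex algebra with no singular operator products is the same as a commutative associative unital algebra with a derivation $\partial$. The product is the normal-ordered one, and the field of $v$ is multiplication by $e^{z\partial}v$.
\end{itemize}

\end{document}
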